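# The join formula for cohomological supports via the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyengar, Pollitz and Sanders proved that, over a Koszul complex, the cohomological support of a derived tensor product is the join of the supports. We give a short elementary proof. The cohomology operators are coefficients of the differential of a resolution, so by the Leibniz rule they add under tensor product. The join is then read off from an annihilator.

## 1. Known results and what is new

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring, and let $E$ be the Koszul complex on $f_1,\dots,f_c\in\mathfrak m$. The formula in question is
$$
V_E(M\otimes_E^{\mathrm L}N)=\operatorname{Join}(V_E(M),V_E(N)).
$$
Dao and Sanders [DS, Theorem 3.1] proved it for Tor-independent modules over complete intersections. Iyengar, Pollitz and Sanders [IPS, Theorem 6.1] proved it for all dg $E$-modules $M,N$ that are perfect over $R$.

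The proof in [IPS] has two parts.

1. A Künneth formula compatible with the cohomology operators is proved by passing to an exterior algebra and applying the BGG functor. This requires a comparison map between universal resolutions, built from divided power multiplication [IPS, 4.4, 5.3].
2. The resulting support is computed using derived fibres and Foxby's small support [IPS, 1.4].

An alternative to the first part is sketched in [IPS, 6.2]. It uses the Hopf algebra $\operatorname{Ext}_E(k,k)$ and dg algebras with divided powers. These are the simplest proofs I know, though I have not been able to search the recent literature.

**What is new.** We prove the theorem in the same generality, keeping this outline and replacing both arguments.

1. The Künneth formula is read off from arbitrary finite-type resolutions over $E$, using one explicit coboundary and the Leibniz rule. No change of rings, BGG correspondence, comparison map, divided powers or Hopf structure on Ext is needed.
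2. The support is computed by one embedding of modules, without small supports. This also gives the exact annihilator, a refinement not stated in [IPS].

Reading cohomology operators off a differential is Eisenbud's idea [E]; see also [AS]. Step 1 below is a version of it for Koszul complexes. Step 3 sharpens the finite generation argument used in [IPS, 1.4] to show that the support is closed. Only definitions are taken from [IPS].

## 2. Definitions and statement

As a graded algebra, $E$ is the exterior algebra over $R$ on generators $e_1,\dots,e_c$ of degree one. Its $R$-basis consists of the monomials $e_L$ for $L\subseteq\{1,\dots,c\}$. As operators on any dg $E$-module,
$$
\partial e_j+e_j\partial=f_j .
$$
Let $S=k[\chi_1,\dots,\chi_c]$, with each $\chi_i$ of cohomological degree two. Write $Z(I)\subseteq\operatorname{Proj}S$ for the zero set of a homogeneous ideal $I$, and $(-)^*=\operatorname{Hom}_R(-,k)$ for the graded dual.

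**Resolutions.** A *resolution* of a dg $E$-module $M$ will mean a quasi-isomorphism $F\to M$ where, forgetting the differential, $F=E\otimes_RU$. Here $U$ is a graded free $R$-module, bounded below and of finite rank in each degree. Such an $F$ is semifree over both $E$ and $R$.

The usual process of killing cycles gives a resolution whenever $H(M)$ is finitely generated over $R$. If $F=E\otimes_RU$ and $G=E\otimes_RW$ resolve $M$ and $N$, then
$$
F\otimes_EG=E\otimes_R(U\otimes_RW)
$$
resolves $M\otimes_E^{\mathrm L}N$.

**Supports.** Following [AB], [P] and [IPS, 5.2], give $C(F)=S\otimes_kF^*$ the $S$-linear differential
$$
D\varphi=\varphi\partial-\sum_j\chi_j\cdot(\varphi e_j)\qquad(\varphi\in F^*),
$$
where $\varphi\partial$ and $\varphi e_j$ are composites of maps. (The Koszul sign convention multiplies $D$ by $(-1)^{n+1}$ in degree $n$, which changes neither cocycles nor coboundaries.) The graded $S$-module $\operatorname{Ext}_E(M,k)$ is $H(C(F))$ for any choice of $F$, and
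$$
V_E(M)=\{\mathfrak p\in\operatorname{Proj}S:\operatorname{Ext}_E(M,k)_{\mathfrak p}\ne0\}.
$$

Two standard facts underlie this definition. The first justifies the name Ext. The second, which goes back to Gulliksen [G], shows that the supports being joined are closed.

> **(A)** The inclusion of the subcomplex $\operatorname{Hom}_E(F,k)=\{\varphi\in F^*:\varphi e_j=0\text{ for all }j\}$ into $C(F)$ is a quasi-isomorphism.
>
> **(B)** If $M$ is perfect over $R$, then $\operatorname{Ext}_E(M,k)$ is finitely generated over $S$.

Both are also background for [IPS]. For completeness, they are proved in the appendix.

**Joins.** Let $\Delta\colon S\to S\otimes_kS$ be the $k$-algebra map with $\Delta\chi_i=\chi_i\otimes1+1\otimes\chi_i$. For homogeneous ideals $I,J$, put
$$
T=S/I\otimes_kS/J,\qquad I*J=\ker\bigl(S\xrightarrow{\ \Delta\ }T\bigr).
$$
The map $\Delta$ induces $\operatorname{Proj}T\dashrightarrow\operatorname{Proj}S$, defined where the $\Delta\chi_i$ do not all vanish. The join of $Z(I)$ and $Z(J)$ is by definition the closure of its image [IPS, 1.1].

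For any ring homomorphism, the closure of the image of the map on spectra is the zero set of the kernel. Applying this over each chart $\chi_i\ne0$ gives the usual description
$$
\operatorname{Join}(Z(I),Z(J))=Z(I*J).\tag{1}
$$

> **Theorem.** Let $M,N$ be dg $E$-modules that are perfect over $R$. Let $I$ and $J$ be the annihilators in $S$ of $\operatorname{Ext}_E(M,k)$ and $\operatorname{Ext}_E(N,k)$. Then
> $$\operatorname{ann}_S\operatorname{Ext}_E(M\otimes_E^{\mathrm L}N,k)=I*J$$
> and
> $$V_E(M\otimes_E^{\mathrm L}N)=Z(I*J)=\operatorname{Join}(V_E(M),V_E(N)).$$

The field $k$ is arbitrary, and $M\otimes_E^{\mathrm L}N$ may have unbounded homology.

*Empty supports.* For proper ideals, the join depends only on the two closed sets, and $\operatorname{Join}(\varnothing,Y)=Y$. If $M\not\simeq0$, then $I$ is proper, because $\operatorname{Ext}^n_E(M,k)=H_n(M)^*\ne0$ for the least $n$ with $H_n(M)\neq0$. If $M\simeq0$, the join has to be formed with $I=S$, here as in [IPS], and both sides are empty. The same applies to $N$.

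## 3. Proof of the theorem

### Step 1. The operator $\chi_i$ is the coefficient of $e_i$ in the differential

Let $F=E\otimes_RU=\bigoplus_Le_LU$ be a resolution. Define $R$-linear maps $d,t_1,\dots,t_c\colon U\to U$ by
$$
\partial u=du+\sum_ie_i\,t_iu+(\text{terms in }E_{\ge2}U).\tag{2}
$$
Identify $U^*$ with $\operatorname{Hom}_E(F,k)$ by extending functionals by zero on $E_{\ge1}U$. Its differential is $\alpha\mapsto\alpha d$, and by (A) its cohomology is $H(C(F))$. We claim that
$$
\chi_i[\alpha]=[\alpha t_i]\qquad\text{for every cocycle }\alpha\in U^*.\tag{3}
$$

Define $\varphi\in F^*$ by $\varphi(e_iu)=\alpha(u)$ and $\varphi(e_Lu)=0$ for $L\ne\{i\}$. Then $\varphi e_j=\delta_{ij}\alpha$. Since $f_j\in\mathfrak m$,
$$
\varphi\partial e_j=f_j\varphi-\varphi e_j\partial=-\delta_{ij}\,\alpha\partial=0 .
$$
Thus $\varphi\partial$ is a cocycle in $U^*$, and by (2) it equals $\alpha t_i$. Therefore
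$$
D\varphi=\alpha t_i-\chi_i\alpha,
$$
which proves (3).

### Step 2. Coefficients add under tensor product

Let $F=E\otimes_RU$ and $G=E\otimes_RW$ resolve $M$ and $N$. In $F\otimes_EG$ we have
$$
\partial(u\otimes w)=\partial u\otimes w+(-1)^{|u|}u\otimes\partial w .
$$
Substitute (2) and compare coefficients. Moving $e_i$ past $u$ contributes the sign $(-1)^{|u|}$, so
$$
\begin{aligned}
d(u\otimes w)&=du\otimes w+(-1)^{|u|}u\otimes dw,\\
t_i(u\otimes w)&=t_iu\otimes w+u\otimes t_iw .
\end{aligned}
$$
Since $U$ and $W$ are bounded below and degreewise of finite rank, the rule $(\alpha\otimes\beta)(u\otimes w)=\alpha(u)\beta(w)$ identifies $U^*\otimes_kW^*$ with $(U\otimes_RW)^*$. By the first formula, this is an isomorphism of complexes. By the second,
$$
(\alpha\otimes\beta)t_i=\alpha t_i\otimes\beta+\alpha\otimes\beta t_i .
$$
Put $A=\operatorname{Ext}_E(M,k)$ and $B=\operatorname{Ext}_E(N,k)$. Cohomology commutes with tensor products over a field. Applying (3) to $F$, $G$ and $F\otimes_EG$ therefore gives
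$$
\operatorname{Ext}_E(M\otimes_E^{\mathrm L}N,k)\cong A\otimes_kB,\qquad\text{with $S$ acting through }\Delta.\tag{4}
$$

### Step 3. The annihilator and the support

By (B), $A$ has finitely many homogeneous generators $a_1,\dots,a_m$. Ignoring degree shifts, $s\mapsto(sa_1,\dots,sa_m)$ embeds $S/I$ in $A^{\oplus m}$. Likewise $S/J$ embeds in some $B^{\oplus n}$. Tensoring over $k$ preserves injections, so we get $S$-linear embeddings
$$
S/(I*J)\ \hookrightarrow\ S/I\otimes_kS/J\ \hookrightarrow\ (A\otimes_kB)^{\oplus mn}.
$$
Hence the annihilator of $A\otimes_kB$ is contained in $I*J$, and its support contains $Z(I*J)$.

On the other hand, $S$ acts on $A\otimes_kB$ through $S/I\otimes_kS/J$, so $I*J$ annihilates it. Both containments are therefore equalities.

Finally, $V_E(M)=Z(I)$ and $V_E(N)=Z(J)$ by (B). The theorem now follows from (4) and (1). $\qquad\blacksquare$

## Appendix. Proofs of the two standard facts

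**Proof of (A).** For $F=E$, the complex $C(E)$ is the Koszul complex over $S$ on $-\chi_1,\dots,-\chi_c$. Its cohomology is $k$, spanned by the augmentation $E\to k$, so (A) holds.

In general, the dg submodules $F(p)=E\otimes_RU_{\le p}$ vanish for $p\ll0$, and $F(p)/F(p-1)$ is a finite sum of shifts of $E$. The inclusions $F(p-1)\subseteq F(p)$ split as maps of graded $E$-modules, so induction and the five lemma give (A) for each $F(p)$. Replacing $F$ by $F(p)$ changes neither complex in (A) in cohomological degrees at most $p$. Hence (A) holds for $F$. $\square$

**Proof of (B).** As $M$ is perfect over $R$, the cohomology $H(F^*)=\operatorname{Ext}_R(M,k)$ vanishes above some degree $n$. Let $X\subseteq F^*$ be the subcomplex consisting of everything in degrees below $n$ and the cocycles in degree $n$. Then $X$ is finite dimensional and $F^*/X$ is acyclic. Also $X$ is stable under the maps $\varphi\mapsto\varphi e_j$, since they lower degree.

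Thus $S\otimes_kX$ is a dg submodule of $C(F)$. Filter the quotient $S\otimes_k(F^*/X)$ by powers of $(\chi_1,\dots,\chi_c)$. This filtration is finite in each degree, and its subquotients are sums of shifts of $F^*/X$. The quotient is therefore acyclic. So $H(C(F))\cong H(S\otimes_kX)$, which is finitely generated because $S$ is noetherian. $\square$
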